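\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Conformal Surgeries between Hyperbolic Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapovich conjectured that a closed $3$-manifold with no Sol or Nil summand has a finite cover with a uniformizable flat conformal structure. His theorem in this direction excludes gluings between two hyperbolic pieces. We construct flat conformal structures across such gluings, under an infinitesimal rigidity hypothesis on one of the two sides. The main tool is a surgery theorem, valid for every cusped hyperbolic $3$-manifold, which changes the winding of a deformed cusp around its axis without changing its holonomy. It follows, for example, that any gluing of a hyperbolic two-bridge knot complement to a one-cusped hyperbolic manifold is virtually conformally flat. We do not obtain uniformizability.
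\end{abstract}

\section{Introduction}

A flat conformal structure on a $3$-manifold is an atlas with values in $S^3$ whose transition maps are M\"obius transformations. Hyperbolic manifolds have one. Goldman showed in \cite{Gol83} that closed Sol and Nil manifolds do not. In \cite{Kap93}, Kapovich conjectured that, up to finite covers, these are the only obstructions: a closed $3$-manifold with no Sol or Nil summand should have a finite cover with a uniformizable flat conformal structure. He proved this for Haken manifolds with non-solvable fundamental group whose torus decomposition never glues a hyperbolic piece to a hyperbolic or a Euclidean one.

We are concerned with gluings between hyperbolic pieces. If the gluing map matches the Euclidean shapes of the two cusps, one can simply glue along horospheres. In general the shapes differ, and no finite cover removes the discrepancy. As far as we know, the existence problem has remained open for such gluings, even between two copies of the figure eight knot complement.

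Our method comes from the spherical CR surgery theorem of Acosta \cite{Aco15}, itself a variant of a theorem of Schwartz \cite{Sch07}. Acosta deforms a unipotent peripheral holonomy, straightens the boundary into a tube invariant under a flow, and completes the structure by a piece described in terms of the orbits of this flow. Discreteness is never used. Here the space of orbits is a $2$-sphere, and the piece that we add is a thickened torus whose cross section covers this sphere many times.

Say that a cusped hyperbolic manifold $N$ is \emph{rigid} if the restriction $H^1(N;\R^{3,1})\to H^1(\partial N;\R^{3,1})$ is injective. All hyperbolic two-bridge link complements are rigid (Remark \ref{rem_bridge}). We obtain the following result.

\begin{thm*}
Let $M$ be a closed orientable $3$-manifold obtained by gluing finite volume hyperbolic manifolds along their cusps. Then $M$ has a finite cover with a flat conformal structure in each of the following cases.
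\begin{enumerate}
\item $M$ is the union of two one-cusped pieces, at least one of which is rigid. The gluing map is arbitrary.
\item The pieces can be coloured black and white so that every torus joins a black piece to a white one, the black pieces are rigid, and no torus is special.
\end{enumerate}
\end{thm*}

Special tori are defined in Definition \ref{def_special}; being special is a proper algebraic condition on the gluing matrix. Nothing is assumed about the white pieces. If all pieces are rigid, a colouring exists on $M$ or on a double cover.

This falls short of the full conjecture in three ways. We assume rigidity on one side, and genericity in case 2. We do not treat Seifert pieces. Finally, we prove existence only, and make no claim of uniformizability.

Besides \cite{Aco15}, the proof borrows from the following sources. Deformations of cusped manifolds in $\mathrm{SO}(4,1)$ were studied by Kapovich \cite{Kap94}, Scannell \cite{Sca02} and Francaviglia and Porti \cite{FP08}. We use a three dimensional form of grafting (see \cite{Gol87}), and the insertion of slit spheres familiar from complex projective structures (see \cite{GKM00}). The finite covers come from the work of Agol and Wise.

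Section \ref{sec_gen} describes invariant tubes in $S^3$ and exhibits cusps as their limits. Section \ref{sec_surg} sets up the deformation theory and states the surgery theorem (\ref{thm_surgery}). In Section \ref{sec_glue} we deduce the theorem above. Section \ref{sec_proof} contains the proof of the surgery theorem.

\section{Generalities on tubes and cusps}\label{sec_gen}

\subsection{Flat conformal structures}

\begin{notat}
We write $S^3=(\C\times\R)\cup\{\infty\}$, with vertical coordinate $z$ and vertical unit vector $e_z$. The real inner product on $\C$ is $\langle\cdot,\cdot\rangle$. Let $G$ be the group of orientation preserving M\"obius transformations, and $G_0$ the stabilizer of $\mathbb H^3=\{z>0\}$. As a $G_0$-module, $\mathfrak g=\mathfrak g_0\oplus V$ with $V\simeq\R^{3,1}$. Manifolds are oriented and developing maps preserve orientation.
\end{notat}

We use the Ehresmann--Thurston principle (see \cite{Thu79,BG04}) in the following form, which plays the role of the straightening lemma of \cite{Aco15}.

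\begin{lemma}\label{lem_straight}
Let $W$ be a compact submanifold, bounded by tori, of a manifold with a flat conformal structure $(\Dev_0,\rho_0)$. For each boundary torus $T$, fix a lift $\widetilde U_T$ of a product neighbourhood of $T$, with stabilizer $\Lambda_T$. Suppose that $\rho$ is close enough to $\rho_0$, and that $D_T:\widetilde U_T\to S^3$ is $\rho|_{\Lambda_T}$-equivariant and close enough to $\Dev_0$ in the $\mathcal C^1$ topology on compact sets. Then $W$ has a flat conformal structure of holonomy $\rho$ whose developing map is $D_T$ near $\widetilde T$.
\end{lemma}

\begin{proof}
The Ehresmann--Thurston principle gives a $\rho$-equivariant developing map $\Dev$, close to $\Dev_0$, on a neighbourhood of $W$. Near $\widetilde T$ we can write $D_T=\Dev\circ f$, where $f$ commutes with $\Lambda_T$ and is $\mathcal C^1$-close to the inclusion. Cut $f$ off to a diffeomorphism close to the identity, and replace $\Dev$ by $\Dev\circ f$.
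\end{proof}

\subsection{Invariant tubes}

Identify $S^2\times\R$ conformally with $\R^3\setminus\{0\}$ by $(w,s)\mapsto e^sw$. Let $\varphi$ and $\theta$ be the latitude and the longitude on $S^2$. The fields $\partial_\theta$ and $\partial_s$ are commuting elements of $\mathfrak g$.

\begin{defn}
Let $T$ be a boundary torus of a conformally flat manifold, $\Lambda=\pi_1(T)$, and $(\sigma,\vartheta)$ a basis of $\Lambda^*=\Hom(\Lambda,\R)$. We say that $T$ is a \emph{tube of type $(\sigma,\vartheta)$ and latitude $\varphi_0$} if, up to an element of $G$ and for some equivariant identification $\widetilde T\simeq\Lambda\otimes\R$, it develops by
\[\xi\longmapsto(\varphi,\theta,s)=(\varphi_0,\vartheta(\xi),\sigma(\xi)),\]
and the manifold lies on the side $\varphi<\varphi_0$.
\end{defn}

The holonomy of a tube only sees $\vartheta$ modulo $\Hom(\Lambda,2\pi\Z)$. The surgery theorem will exploit this.

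\begin{rem}\label{rem_glue}
A tube of type $(\sigma,\vartheta)$ and latitude $\varphi_0$ can be glued to a tube of type $(\sigma,-\vartheta)$ and latitude $-\varphi_0$, by a map inducing the identity of $\Lambda$. It suffices to apply to one of them the M\"obius map $(\varphi,\theta,s)\mapsto(-\varphi,-\theta,s)$.
\end{rem}

\subsection{Cusps as limits of tubes}\label{ssec_cusps}

Let $p\in\C\setminus\{0\}$ and $t\in\R$. Put $v=p/|p|$, $a=\arctan t$ and $c=\sqrt{1+t^2}$. For $\xi\in\C$, define a vector field on $\R^3$ by
\begin{equation}\label{eq_Z}
Z_{p,t}(\xi)(X)=\xi+\langle p,\xi\rangle X+\langle ip,\xi\rangle\,(e_z+tv)\times X .
\end{equation}
Let $\kappa$ be the similarity of ratio $1/|p|$ which sends the point $(\varphi,\theta,s)=(a,0,0)$ to the origin, and the directions of $\partial_s,\partial_\theta,\partial_\varphi$ there to $v,iv,e_z$. Then
\[\kappa_*\partial_s=\frac{v}{|p|}+X,\qquad c\,\kappa_*\partial_\theta=\frac{iv}{|p|}+(e_z+tv)\times X.\]
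Hence $Z_{p,t}(\xi)=\kappa_*(\langle p,\xi\rangle\partial_s+c\langle ip,\xi\rangle\partial_\theta)$. In particular these fields commute.

\begin{notat}
A \emph{cusped manifold} $N$ is a finite volume hyperbolic $3$-manifold with disjoint open cusp neighbourhoods removed. Its holonomy is $\rho_0$. For each boundary torus $T$ we fix \emph{cusp coordinates}, in which $\Lambda_T=\pi_1(T)$ acts by horizontal translations through a map $e^0_T:\Lambda_T\to\C$, and $N$ lies below a horizontal plane. We identify $\Lambda_T\otimes\R$ with $\C$ by $e_T^0$, and we measure linear forms in this metric. Let $J_T$ be the rotation $\langle p,\cdot\rangle\mapsto\langle ip,\cdot\rangle$ of $\Lambda_T^*$.
\end{notat}

\begin{defn}
A representation $\rho$ close to $\rho_0$ has \emph{parameters} $(e,p,t)$ at $T$, where $e\in\Hom(\Lambda_T,\C)$ is close to $e^0_T$, if in cusp coordinates
\[\rho(\lambda)=g\exp\big(Z_{p,t}(e(\lambda))\big)g^{-1}\qquad(\lambda\in\Lambda_T)\]
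for some $g\in G$ close to the identity. We then put $\sigma=\langle p,e(\cdot)\rangle$ and $\vartheta=c\langle ip,e(\cdot)\rangle$.
\end{defn}

Consider the map
\begin{equation}\label{eq_Xi}
\Xi(\xi,z)=g\kappa\big(a+|p|z,\ \vartheta(\xi),\ \sigma(\xi)\big).
\end{equation}
It conjugates the translation by $\lambda$ to $\rho(\lambda)$. We have $\Xi(\xi,z)=g\exp(Z_{p,t}(e(\xi)))\kappa(a+|p|z,0,0)$. So, for bounded $t$, the map $\Xi$ converges smoothly on compact sets to the identity as $(e,p,g)\to(e_T^0,0,1)$. Lemma \ref{lem_straight}, applied to $\Xi\circ\Dev_0$, gives the following statement.

\begin{cor}\label{cor_tube}
Suppose that $\rho$ is close enough to $\rho_0$ and has parameters $(e_T,p_T,t_T)$ at each $T$, with $p_T$ small and $t_T$ bounded. Then $N$ has a flat conformal structure in which each $T$ is a tube of type $(\sigma_T,\vartheta_T)$ and latitude $\arctan t_T+O(|p_T|)$.
\end{cor}

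\section{Deformations and surgeries}\label{sec_surg}

\subsection{Extending a peripheral deformation}

Let $H$ be $G$ or $G_0$. Since $\Lambda_T$ acts unipotently, $H^*(T;\mathfrak h)$ is the Lie algebra cohomology of $\C$ acting through the translation fields. Let $Z^0=(e_T^0)_T$, seen as an element of $\bigoplus_T\Hom(\Lambda_T,\mathfrak h)$. Call $Z=(Z_T)_T$ \emph{flat} if each $Z_T$ has commuting image. The derivative $\dot Z$ at $Z^0$ of a flat family has a class $[\dot Z]\in H^1(\partial N;\mathfrak h)$. Let $\delta:H^1(\partial N;\mathfrak h)\to H^2(N,\partial N;\mathfrak h)$ be the connecting map. The next lemma is a relative form of the Kuranishi construction.

\begin{lemma}\label{lem_kur}
There is a smooth map $\Psi$ from a neighbourhood of $Z^0$ to $H^2(N,\partial N;\mathfrak h)$, with $\Psi(Z^0)=0$, such that:
\begin{enumerate}
\item $d\Psi(\dot Z)=\delta[\dot Z]$ for the derivative of a flat family;
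\item if $Z$ is flat and $\Psi(Z)=0$, there is a representation $\rho:\pi_1(N)\to H$ whose restriction to $\Lambda_T$ is $g_T\exp(Z_T)g_T^{-1}$ in cusp coordinates. Moreover $(\rho,g_T)\to(\rho_0,1)$ as $Z\to Z^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $N$, linearly on the boundary, and consider $H$-valued cochains on its edges. To an edge of $T$ with displacement vector $\xi$, assign $\exp Z_T(\xi)$. For $Z=Z^0$ this extends to a flat cochain of holonomy $\rho_0$. Parametrize nearby values on the other edges by $b\in C^1(N,\partial N;\mathfrak h)$. Let $F(b,Z)\in C^2(N,\partial N;\mathfrak h)$ record the logarithms of the products around the triangles not contained in $\partial N$. At the base point, $\partial_bF$ is the coboundary $d$, and $\partial_ZF(\dot Z)$ is a cocycle representing $\delta[\dot Z]$.

Write $C^2=\mathrm{im}\,d\oplus\mathcal H\oplus\mathcal K$, where $\mathrm{im}\,d\oplus\mathcal H$ is the space of cocycles. By the implicit function theorem, there is a smooth $b(Z)$, in a complement of $\ker d$, for which the first component of $F$ vanishes. Let $\Psi(Z)$ be the component of $F(b(Z),Z)$ in $\mathcal H\simeq H^2(N,\partial N;\mathfrak h)$. This gives the first point.

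Suppose that $Z$ is flat and $\Psi(Z)=0$. Then $F\in\mathcal K$, and the boundary triangles have trivial holonomy. For each tetrahedron, a product of conjugates of the holonomies of its four faces is trivial. This identity gives $|dF|\le C(|b|+|Z-Z^0|)\,|F|$. As $d$ is injective on $\mathcal K$, we get $F=0$ near the base point. The cochain is then flat, and we take its holonomy.
\end{proof}

\begin{rem}\label{rem_dual}
Let $E$ be $\mathfrak g_0$ or $V$. By Poincar\'e duality, the image of $H^1(N;E)$ in $H^1(\partial N;E)$ is Lagrangian for the cup product. Moreover, $\delta$ is onto $H^2(N,\partial N;E)$ as soon as $H^1(N;E)\to H^1(\partial N;E)$ is injective.

The infinitesimal rigidity theorem of Calabi, Weil and Garland (see \cite[Chapter 8]{Kap01}) states that a class of $H^1(N;\mathfrak g_0)$ which vanishes on every cyclic peripheral subgroup is zero. Variations of $e_T$ give translation valued cocycles. These vanish in the cohomology of each cyclic subgroup, and span a plane in the four dimensional space $H^1(T;\mathfrak g_0)$. The sum of these planes is therefore complementary to the image of $H^1(N;\mathfrak g_0)$. So there is a linear space $\mathcal E$ of variations of $(e_T)_T$ which $\delta$ maps isomorphically onto $H^2(N,\partial N;\mathfrak g_0)$.
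\end{rem}

For $t=0$, the fields (\ref{eq_Z}) lie in $\mathfrak g_0$ and are smooth in $p$, including at $p=0$. By Lemma \ref{lem_kur} for $G_0$ and Remark \ref{rem_dual}, we can solve $\Psi=0$ for $e\in e^0+\mathcal E$ as a smooth function of $p=(p_T)_T$. The map $p\mapsto\sigma$ is a local diffeomorphism at $0$. We recover Thurston's deformations \cite{Thu79} in the following form.

\begin{prop}\label{prop_thurston}
For every small $\sigma=(\sigma_T)_T$ with all $\sigma_T\neq0$, there is a representation into $G_0$ with parameters $(e_T,p_T,0)$ and with $\langle p_T,e_T(\cdot)\rangle=\sigma_T$. It tends to $\rho_0$ as $\sigma\to0$. The forms $\vartheta_T(\sigma)$ extend smoothly to a neighbourhood of $\sigma=0$, and $\vartheta_T(\sigma)=J_T\sigma_T+O(|\sigma|^2)$.
\end{prop}

\subsection{A surgery theorem}

A finite cover of $N$ is \emph{$P$-characteristic} if each of its boundary tori over $T$ corresponds to the subgroup $P\Lambda_T$. The following theorem needs no rigidity hypothesis.

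\begin{thm}\label{thm_surgery}
Let $N$ be a cusped manifold and $\eta>0$. Choose a primitive element $\beta_T\in\Lambda_T$ for each boundary torus. There are a finite cover $N_1$ of $N$ and $\varepsilon_0>0$ with the following property. Suppose that, for each $T$, we are given $\sigma_T\in\Lambda_T^*$, $\Delta_T\in\Hom(\Lambda_T,2\pi\Q)$ and $\varphi_T\in[\eta,\pi/2)$ such that:
\begin{enumerate}
\item $0<|\sigma_T|<\varepsilon_0$ and $|\sigma_T(\beta_T)|\ge\eta|\sigma_T|$;
\item $|\Delta_T|<\varepsilon_0$ and $\Delta_T(\beta_T)=0$;
\item the product $\Delta_T\,\vartheta_T(\sigma)$ is nonnegative on $\ker\sigma_T$.
\end{enumerate}
Then there is $P_0$ such that, for every multiple $P$ of $P_0$, every $P$-characteristic cover of $N$ which factors through $N_1$ has a flat conformal structure whose boundary tori over $T$ are tubes of type $(\sigma_T,\vartheta_T(\sigma)+\Delta_T)$ and latitude $\varphi_T$.
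\end{thm}

\section{Gluing hyperbolic pieces}\label{sec_glue}

By Remark \ref{rem_glue}, one of the two tubes to be glued should have negative latitude. The tubes of Theorem \ref{thm_surgery} have positive latitude. We get negative latitudes by deforming a rigid piece out of $G_0$.

\subsection{Bending the cusps of a rigid manifold}

\begin{rem}\label{rem_bridge}
If $\pi_1(N)$ is generated by two parabolic elements $\gamma_1,\gamma_2$, then $N$ is rigid (compare \cite{Kap94,Sca02}). Indeed, the fixed spaces of the $\gamma_j$ in $V$ are planes. They meet trivially, so their sum is $V$. If a cocycle takes the values $(\gamma_j-1)v_j$, write $v_1-v_2=w_1-w_2$ with $w_j$ fixed by $\gamma_j$. The cocycle is then the coboundary of $v_1-w_1$. This applies to all hyperbolic two-bridge link complements.
\end{rem}

In cusp coordinates, $V$ is spanned by $\partial_z$, by the rotation fields $R_w(X)=zw-\langle w,X\rangle e_z$ for $w\in\C$, and by a special conformal field $K$. Up to nonzero constants, the bracket with the translation $\xi$ sends $K$ to $R_\xi$, sends $R_w$ to $\langle\xi,w\rangle\partial_z$, and kills $\partial_z$. Thus $H^0(T;V)$ is a line and $H^1(T;V)$ is a plane. For a symmetric endomorphism $S$ of $\C$, the map $\xi\mapsto R_{S\xi}$ is a cocycle, and it is a coboundary only when $S$ is scalar. We identify $\C$ with $H^1(T;V)$ by sending $q$ to the class of $\xi\mapsto R_{q\bar\xi/2}$.

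The $V$-component of (\ref{eq_Z}) is $-t\langle ip,\xi\rangle R_{iv}$. Since $2\langle ip,\xi\rangle\, ip=|p|^2\xi-p^2\bar\xi$, its class is
\[q(p,t)=t\,p^2/|p|.\]

\begin{notat}
Let $L\subset\bigoplus_T\C$ be the image of $H^1(N;V)$, and $L_T$ its projection to the factor $T$. We have $L_T\ne0$, since otherwise this symplectic factor would lie in $L^\perp=L$.
\end{notat}

\begin{prop}\label{prop_bend}
Let $N$ be rigid, and let $(p,t)=(p_T,t_T)_T$ vary in a relatively compact open subset of $\prod_T(\C\setminus\{0\})\times\R$. For $\varepsilon$ near $0$ there are smooth functions $e_T(\varepsilon,p,t)$ and $\Phi(\varepsilon,p,t)\in(\bigoplus_T\C)/L$, with
\[e_T(0,p,t)=e^0_T,\qquad\Phi(0,p,t)=(q(p_T,t_T))_T\bmod L,\]
such that the following holds. If $\varepsilon>0$ and $\Phi(\varepsilon,p,t)=0$, there is a representation with parameters $(e_T,\varepsilon p_T,t_T)$, which tends to $\rho_0$ as $\varepsilon\to0$.
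\end{prop}

\begin{proof}
The flat family $Z_{\varepsilon p_T,t_T}\circ e_T$ is affine in $\varepsilon$, so it extends smoothly across $\varepsilon=0$. Evaluate on it the map $\Psi=(\Psi',\Psi'')$ of Lemma \ref{lem_kur} for $G$, split according to $\mathfrak g=\mathfrak g_0\oplus V$. By Remark \ref{rem_dual}, we can solve $\Psi'=0$ for $e\in e^0+\mathcal E$, with $e=e^0$ at $\varepsilon=0$. By rigidity, $\delta$ identifies $(\bigoplus_T\C)/L$ with $H^2(N,\partial N;V)$. Along the solution, $\Psi''$ vanishes at $\varepsilon=0$. Its derivative in $\varepsilon$ there is $(q(p_T,t_T))_T\bmod L$, because variations of $e$ have no $V$-component. Take $\Phi=\Psi''/\varepsilon$.
\end{proof}

\subsection{Matching the tubes}\label{ssec_match}

Let $M$ be a union of black and white cusped manifolds, each torus joining a black piece to a white one. Assume that the black pieces are rigid. We write $L$ and $\Phi$ for the direct sums over all black pieces.

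Identify $\Lambda_T^*$ with $\C$ by $p\mapsto\langle p,\cdot\rangle$, using the black cusp coordinates. The white piece induces the opposite orientation on $T$. Its rotation $J_T$ is therefore $-iA_T$, where $A_T$ is a positive definite symmetric endomorphism of $\C$ of determinant $1$. The gluing is conformal exactly when $A_T=\mathrm{Id}$.

\begin{defn}\label{def_special}
The torus $T$ is \emph{special} if every $p\neq0$ with $p^2\in L_T$ is an eigenvector of $A_T$.
\end{defn}

Thus $T$ is special in two cases only. Either the gluing is conformal, or $L_T$ is a line and the two perpendicular directions that it determines are also perpendicular in the white cusp.

Given $(\varepsilon,p,t)$, put $c_T=\sqrt{1+t_T^2}$ and
\[\sigma_T=\varepsilon\langle p_T,e_T(\cdot)\rangle,\qquad\vartheta_T^b=\varepsilon c_T\langle ip_T,e_T(\cdot)\rangle,\]
with $e_T$ as in Proposition \ref{prop_bend}. Let $\vartheta_T^w$ be the form $\vartheta_T(\sigma)$ that Proposition \ref{prop_thurston} gives for the white piece. The \emph{defect}
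\[D_T(\varepsilon,p,t)=(\vartheta_T^b+\vartheta_T^w)/\varepsilon\]
is smooth across $\varepsilon=0$, and $D_T(0,p,t)=i(c_T-A_T)p_T$.

\begin{lemma}\label{lem_crit}
Suppose that there is a sequence $(\varepsilon,p,t)\to(0,p^0,t^0)$, with $\varepsilon>0$, $p_T^0\neq0$ and $t^0_T<0$, along which $\Phi=0$. Suppose also that, along this sequence and for each $T$, the form $\varepsilon D_T$ takes values in $2\pi\Q$ on $\Lambda_T$ and lies on a fixed ray $\R_{\geq0}\,d_T$, where $d_T$ is rational and $\langle d_T,ip_T^0\rangle>0$. Then $M$ has a finite cover with a flat conformal structure.
\end{lemma}

\begin{proof}
Take $\varepsilon$ small in the sequence. By Corollary \ref{cor_tube}, the black pieces have structures bounded by tubes of type $(\sigma_T,\vartheta_T^b)$. Their latitudes, which we call $-\varphi_T$, tend to $\arctan t_T^0<0$.

Apply Theorem \ref{thm_surgery} to the white pieces, with $\beta_T$ generating $\ker d_T$ and with $\Delta_T=-\varepsilon D_T$. Since $d_T$ is not a multiple of $p_T^0$, the first hypothesis holds for a fixed $\eta$. The second is clear. The line $\ker\sigma_T$ is spanned by a vector close to $ip_T^0$. On this vector $\Delta_T$ is nonpositive. The form $\vartheta_T^w$ is negative on it, because $\vartheta^w_T/\varepsilon$ tends to $-iA_Tp_T^0$. So the third hypothesis holds. Suitable covers of the white pieces are then bounded by tubes of latitude $\varphi_T$ and of type
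\[(\sigma_T,\vartheta_T^w+\Delta_T)=(\sigma_T,-\vartheta_T^b).\]

We now use \cite[Proposition 4.2]{DLW15}. Given a finite cover of each piece of the torus decomposition of $M$, it provides, for every sufficiently divisible $P$, a finite cover of $M$ whose pieces are $P$-characteristic and factor through the given covers. Put the structures above on the pieces of such a cover. By Remark \ref{rem_glue}, they fit together along the tori, with the correct identifications of fundamental groups.
\end{proof}

\begin{thm}\label{thm_generic}
If no torus is special, $M$ has a finite cover with a flat conformal structure.
\end{thm}

\begin{proof}
The map $\Theta_\varepsilon(p,t)=(\Phi,(D_T)_T)$ has source and target of the same dimension, three times the number of tori. We first find a point where $\Phi(0,\cdot)$ vanishes and $d\Theta_0$ is invertible.

Choose $q\in L$ such that, for all $T$, we have $q_T\neq0$ and the square roots of $-q_T$ are not eigenvectors of $A_T$. This is possible because it only excludes finitely many proper subspaces of $L$. For $t_T<0$, choose $p_T$ with $q(p_T,t_T)=q_T$. Its direction does not depend on $t_T$.

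Fix $T$ and drop the index. Put $x=1/c$, $\tau=\mathrm{tr}A$ and $m=Ap/p\in\C\setminus\R$. Take $c>\|A\|$. The kernel of the differential of $i(c-A)p$ is the line on which $\dot p=-(\dot c/c)(1-xA)^{-1}p$. We have
\[(1-xA)^{-1}=\frac{1-\tau x+xA}{1-\tau x+x^2},\qquad\frac{\dot t}{t}=\frac{\dot c/c}{1-x^2},\qquad\frac{\dot q}{q}=\frac{\dot t}{t}+\mathrm{Re}\frac{\dot p}{p}+2i\,\mathrm{Im}\frac{\dot p}{p}.\]
So the differential of $q$ maps this kernel isomorphically onto the real line
\[\ell(x)=\R\,q\left(\frac{2x-\tau x^2}{1-x^2}-\mathrm{Re}\,m-2i\,\mathrm{Im}\,m\right).\]
As $\mathrm{Im}\,m\ne0$, distinct small values of $x$ give distinct lines.

Thus $d\Theta_0$ is invertible if $\bigoplus_T\ell_T(x_T)$ is transverse to $L$. Choose two small values of $x_T$ for each $T$, and use the corresponding lines as symplectic coordinate axes. Every Lagrangian subspace is transverse to at least one coordinate Lagrangian subspace. Hence some choice of the $x_T$ makes $d\Theta_0$ invertible. At this point $\langle D_T,ip_T\rangle=\langle(c_T-A_T)p_T,p_T\rangle>0$.

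Since $\Theta_0$ is open there, we can move to a nearby point $(p^0,t^0)$ with the same properties, at which $\Theta_0=(0,(2\pi d_T)_T)$ with all $d_T$ rational. For small $\varepsilon$, the implicit function theorem gives a solution of $\Theta_\varepsilon=(0,(2\pi d_T)_T)$ converging to $(p^0,t^0)$. Take $\varepsilon$ rational and apply Lemma \ref{lem_crit}.
\end{proof}

\subsection{The case of one torus}

\begin{thm}\label{thm_one}
Let $M$ be the union of two one-cusped pieces, one of which is rigid. Then $M$ has a finite cover with a flat conformal structure.
\end{thm}

\begin{proof}
Colour the rigid piece black. By Theorem \ref{thm_generic}, we may assume that the torus is special. If $A=\mathrm{Id}$, truncate the cusps so that their boundary tori are isometric. They can then be glued, in cusp coordinates, by a similarity of $\R^3$ which reverses the vertical direction.

Otherwise $A$ has an eigenvalue $c_0>1$, with a unit eigenvector $p^0$ such that $(p^0)^2$ spans the line $L$. Put $t^0=-\sqrt{c_0^2-1}$. Turning $p$ moves $q(p,t)$ transversally to $L$. So we can solve $\Phi=0$ for a unit vector $p=p(\varepsilon,t)$ near $(0,t^0)$, with $p(0,t)=p^0$. The resulting defect satisfies $D(0,t)=(c-c_0)ip^0$.

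Choose two rational lines $\ell_\pm$ in $\Lambda_T^*$, spanned by $p^0\pm k_\pm ip^0$ with $k_\pm>0$. For small $\varepsilon$, the curve $t\mapsto D(\varepsilon,t)$ is $\mathcal C^1$-close to a segment of $\R ip^0$ through $0$. It meets $\ell_\pm$ at a single point $D_\pm(\varepsilon)$. This point depends continuously on $\varepsilon$, and the corresponding $t$ tends to $t^0$. If the curve passes through $0$ for arbitrarily small $\varepsilon>0$, Lemma \ref{lem_crit} applies with $D=0$.

If not, $D_+$ and $D_-$ are nonzero for all small $\varepsilon>0$, and $D_+-D_-$ is almost parallel to $ip^0$. Their components along $p^0$ then have the same sign, so their components along $ip^0$ have opposite signs. By continuity, one of the two, say $D_+$, satisfies $\langle D_+,ip^0\rangle>0$ for all small $\varepsilon$. Now $\varepsilon D_+(\varepsilon)$ moves continuously on a rational ray, is nonzero, and tends to $0$. So it takes values in $2\pi\Q$ on $\Lambda_T$ for arbitrarily small $\varepsilon$, and Lemma \ref{lem_crit} applies again.
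\end{proof}

Theorems \ref{thm_one} and \ref{thm_generic} are the two cases of the theorem of the introduction.

\section{Proof of Theorem \ref{thm_surgery}}\label{sec_proof}

We first change the hyperbolic structure, without changing its holonomy, so that the cross section of each cusp acquires curls. We then deform the holonomy. The local surgery removes most of the curls in pairs, and turns each of the others into an extra turn around the axis.

\subsection{A quasi-Fuchsian surface meeting every cusp}

\begin{lemma}\label{lem_class}
Some finite cover $N'$ of $N$ has a primitive non-fibred class $\chi\in H^1(N';\Z)$ which is nonzero on every boundary torus and vanishes on the lifts of the slopes $\beta_T$.
\end{lemma}

\begin{proof}
Fill $N$ along a large multiple of each $\beta_T$. This gives a closed hyperbolic orbifold whose cores are geodesics \cite{Thu79}. Its fundamental group is virtually special \cite{Ago13}, and so virtually retracts onto its infinite cyclic subgroups (see \cite{AFW15}). Hence, in a suitable regular manifold cover, every lift of every core is nonzero in rational homology. A generic class of this cover is nonzero on all these lifts. It restricts to a class $\chi_0$, on a finite cover of $N$, with the required boundary behaviour.

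By \cite{CLR97}, some finite cover of $N$ contains a closed non-separating surface. So, on a common finite cover $N'$, there is also a rational class $\psi\neq0$ vanishing on $\partial N'$. All the classes $\chi_0+r\psi$ have the same boundary values. The fibred classes form disjoint open rational polyhedral cones, over faces of the Thurston norm ball \cite{Thu86}. As $N'$ is hyperbolic, none of these cones contains a line. Thus $\chi_0+r\psi$ is non-fibred for some rational $r$. Rescale it.
\end{proof}

\begin{lemma}\label{lem_qf}
The class $\chi$ is dual to an embedded surface $F$ which meets every boundary torus, in curves parallel to the lifts of $\beta_T$, and whose components are quasi-Fuchsian.
\end{lemma}

\begin{proof}
Consider the norm minimizing surfaces dual to $\chi$ with essential boundary curves and no null-homologous component. They are incompressible, their components have negative Euler characteristic, and their boundaries have the required slopes on every torus. Let $F$ be one with the largest number of boundary curves.

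Suppose that $F$ has an accidental parabolic. By the annulus theorem, an embedded annulus in the complement of $F$ joins an essential non-peripheral curve of $F$ to $\partial N'\setminus\partial F$. Surgery along it keeps the class and the norm of $F$ and adds two boundary curves. It creates no null-homologous component, since we could discard such a component and lower the norm. This contradicts the choice of $F$.

By the theorems of Thurston and Bonahon, each component is now quasi-Fuchsian or a virtual fibre (see \cite{AFW15}). An embedded virtual fibre which is not null-homologous is a fibre. All the other components would then be parallel to it, and $\chi$ would be fibred.
\end{proof}

\subsection{Grafting}

Rotate the cusp coordinates $(x,y,z)$ so that $\beta_T$ is a translation along the $x$-axis.

\begin{defn}
Let $R>0$ and let $Y\subset\R$ be discrete. Let $B_y$ be the closed disc of radius $R$ centred at $(y,0)$ in the $(y,z)$-plane. The \emph{curled line} $\gamma(Y,R)$ follows the line $z=R$ in the direction of increasing $y$, and makes one clockwise turn around $\partial B_y$ at each point $(y,R)$ with $y\in Y$. It is a $\mathcal C^1$ immersed curve.
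\end{defn}

\begin{prop}\label{prop_graft}
Some finite cover $N_1$ of $N$ has a flat conformal structure, with the hyperbolic holonomy, in which each boundary torus develops onto a surface $\R\times\gamma(Y,R)$, the manifold lying on the right of the curve. Moreover $Y=Y_0+h\Z$, where $h\Z$ is the projection of the lattice of this torus to the $y$-axis, and $Y_0$ is a nonempty finite set of diameter less than $h-2R$.
\end{prop}

\begin{proof}
Extend $F$ into the cusps by vertical annuli. Let $F_0$ be a component, $\Gamma_0$ its group and $C$ its limit set. The manifold $(S^3\setminus C)/\Gamma_0$ is the double of the Kleinian manifold of $\Gamma_0$ along its conformal boundary, so it is a product $F_0\times S^1$ \cite{Mar74}. It contains a copy of $F_0$, in $\mathbb H^3/\Gamma_0$, which is isotopic to a fibre.

Consider an end of $F_0$ which lifts to the half-plane $y=y_0$. Since $\Gamma_0$ is geometrically finite, for large $R$ the region $(y-y_0)^2+z^2>R^2$, modulo the stabilizer of this end, embeds in $(S^3\setminus C)/\Gamma_0$. These regions are disjoint and have compact complement \cite{Bow93}. Choose $R$ large enough for all the ends of all the components, and so that $F_0$ meets each region only in its vertical annulus. Remove the regions and cut along $F_0$. We get a conformally flat product $E(F_0)\simeq F_0\times[0,1]$. Truncate the cusps of $N'$ at height $R$.

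Write $F=f^{-1}(0)$, where $f:N'\to\R/\Z$ represents $\chi$ and depends only on $y$ on each boundary torus. There its lift satisfies $\tilde f(y+h')=\tilde f(y)+n$, where $h'$ is the period of the torus in $y$ and $n\neq0$. Let $d$ be a large multiple of all these integers $n$. Let $N_1$ be the $d$-fold cyclic cover defined by $\chi$, and $F_1$ the preimage of $0$ under the lifted map $N_1\to\R/d\Z$. It is a single homeomorphic copy of $F$, so the same $R$ works for it.

On a boundary torus of $N_1$, the surface $F_1$ lifts to the lines $\tilde f(y)\in d\Z$, where $\tilde f$ may be shifted by an integer. They form a set $Y=Y_0+h\Z$, with $Y_0=\tilde f^{-1}(0)$ and $h=dh'/|n|$. The set $Y_0$ is nonempty, and its diameter is bounded independently of $d$. So it is less than $h-2R$ for large $d$.

Cut $N_1$ along $F_1$ and insert the products $E(F_0)$. The topology does not change. Neither does the holonomy, because the two ends of $E(F_0)$ develop onto the same surface. In the cross section of a cusp, the line $z=R$ has been cut at each $(y,R)$ with $y\in Y$, and the circle $\partial B_y$ has been inserted there. This is $\gamma(Y,R)$.
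\end{proof}

\subsection{Deforming the structure}

Take the representation of Proposition \ref{prop_thurston} and restrict it to $\pi_1(N_1)$. The developing map $\Dev_0$ of Proposition \ref{prop_graft} sends a neighbourhood of each boundary torus into the slab $|z|<R+1$. For $\varepsilon_0$ small, Lemma \ref{lem_straight} gives a structure on $N_1$ which develops by $\Xi\circ\Dev_0$ near the boundary. Here $\Xi$ is the map (\ref{eq_Xi}), with $a=0$.

Fix a boundary torus of $N_1$, over $T$. We drop the index $T$ and the M\"obius map $g\kappa$. The translations along $\beta$ have become the flow
\[\phi_u(\varphi,\theta,s)=(\varphi,\theta+u\vartheta(\beta),s+u\sigma(\beta)).\]
Since $\sigma(\beta)\neq0$, the map $(w,u)\mapsto\phi_u(w,0)$ is a diffeomorphism of $S^2\times\R$. Its first factor is the space of orbits. The form
\[\vartheta'=\vartheta-\frac{\vartheta(\beta)}{\sigma(\beta)}\,\sigma\]
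is nonzero and vanishes on $\beta$, so $\vartheta'=\omega y$ for some $\omega\ne0$. In the coordinates $(w,u)$, the point $\Xi(\xi,z)$ has $u=\sigma(\xi)/\sigma(\beta)$ and $w=\pi(y,z)$, where
\[\pi(y,z)=(\text{latitude }|p|z,\ \text{longitude }\omega y).\]
Thus the boundary torus develops onto $\pi(\gamma)\times\R$, with $\gamma=\gamma(Y,R)$. An element $\mu$ of its lattice rotates $S^2$ by $\vartheta'(\mu)$ and translates $u$ by $\sigma(\mu)/\sigma(\beta)$.

By the first hypothesis, $|p|$ and $|\omega|$ are $O(\varepsilon_0)$. We take $\varepsilon_0$ so small that $|p|(R+1)<\eta$, and that $\pi$ embeds every rectangle $[y,y+2h+2R]\times[-R,R+1]$.

\subsection{The local surgery}

Complete $\beta$ to a basis $(\beta,\lambda)$ of $\Lambda$, with $y(\lambda)>0$. Call the translates $Y_0+jh$ \emph{clusters}, and let $m$ be the cardinality of $Y_0$. Choose $P_0$ so that, for every multiple $P$ of $P_0$ and every boundary torus of $N_1$, the lattice of the torus contains $P\Lambda$ and the numbers
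\[k=\frac{P\,y(\lambda)}{h},\qquad n=\frac{P\,|\Delta(\lambda)|}{2\pi m}\]
are even integers. For $\varepsilon_0$ small we have $n\le k$. A period of $Y$ under $P\lambda$ consists of $k$ clusters. Declare the first $n$ to be \emph{single}, and group the others into consecutive pairs. Extend this pattern periodically.

Let $S_0$ be the strip $R\le z\le\varphi_T/|p|$, immersed in $S^2$ by $\pi$. We cut it along disjoint arcs and insert a disc along each arc.

\paragraph{Case 1: a pair of clusters.}
Match the last point of the first cluster with the first point of the second, and continue outwards. Join matched points $(y,R)$ and $(y',R)$ by disjoint nested arcs $\alpha$ in $R\le z\le R+1$. As $y'-y>2R$, the discs $B_y$ and $B_{y'}$ are disjoint, and $\pi$ embeds $B_y\cup\alpha\cup B_{y'}$. Remove the interiors of $\pi(B_y)$ and $\pi(B_{y'})$ from $S^2$, and cut the remaining annulus along $\pi(\alpha)$. Cut $S_0$ along $\alpha$, and glue the two surfaces crosswise along the cuts. The lower boundary acquires its curls at $y$ and $y'$. The upper boundary does not change.

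\paragraph{Case 2: a single cluster.}
For each point $y$ of the cluster, let $\alpha$ be the vertical segment across $S_0$ starting at $(y,R)$. Remove the interior of $\pi(B_y)$ from the cap $\{\varphi\le\varphi_T\}$, and cut the remaining annulus along $\pi(\alpha)$. Glue it crosswise into $S_0$ as before. The lower boundary acquires its curl at $y$. The upper boundary makes one more turn around the circle of latitude $\varphi_T$, in the direction in which it was already turning.

\bigskip

The result is a strip $S$, immersed in $S^2$, on which $P\lambda$ acts over the rotation of angle $P\vartheta'(\lambda)$. Its lower boundary is $\pi(\gamma)$, and it lies on the side of this curve opposite to the manifold. Its upper boundary runs along the circle of latitude $\varphi_T$. On that boundary, $P\lambda$ increases the lifted longitude by
\[P\vartheta'(\lambda)+2\pi mn\,\mathrm{sign}\,\vartheta'(\lambda).\]
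The vector $\lambda-\frac{\sigma(\lambda)}{\sigma(\beta)}\beta$ spans $\ker\sigma$. On it, $\vartheta$ takes the value $\vartheta'(\lambda)$ and $\Delta$ takes the value $\Delta(\lambda)$. By the third hypothesis, the increase is therefore $P\vartheta'(\lambda)+P\Delta(\lambda)$.

Let $P\Lambda$ act on $S\times\R$, with $P\beta$ acting trivially on $S$ and with the translations of $u$ given above. The quotient is a thickened torus, and the immersion $S\times\R\to S^2\times\R$ gives it a flat conformal structure. It glues to the boundary torus of any $P$-characteristic cover which lies over our torus of $N_1$, and this does not change the topology.

On the new boundary, $\theta$ is the lifted longitude plus $u\vartheta(\beta)$, and $s=u\sigma(\beta)$. So $P\beta$ translates $(\theta,s)$ by $P(\vartheta(\beta),\sigma(\beta))$, and $P\lambda$ translates it by $P(\vartheta(\lambda)+\Delta(\lambda),\sigma(\lambda))$. The manifold lies on the side $\varphi<\varphi_T$. Since $\Delta(\beta)=0$, the new boundary is a tube of type $(\sigma,\vartheta+\Delta)$ and latitude $\varphi_T$. Doing this at every boundary torus proves Theorem \ref{thm_surgery}. \qed

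\end{document}
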